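# Specht modules are graded: a proof from one identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brundan, Kleshchev and Wang proved that the Specht modules of cyclotomic Hecke algebras are graded. We give a short proof. Modulo more dominant terms, the generator of a Specht module is a product of linear factors in the Jucys–Murphy elements, and such a product is, up to a unit, homogeneous on each weight space. The factorization comes from iterating one elementary identity. The proof covers every field and level, and treats the degenerate and non-degenerate cases together.

## 1. Introduction

Brundan and Kleshchev [BK] put a $\mathbb Z$-grading on the cyclotomic Hecke algebras of type $G(l,1,d)$. The main theorem of Brundan, Kleshchev and Wang [BKW, Theorem 4.10] says that each Specht module $S(\mu)$ is a graded module, with an explicit homogeneous basis whose degrees are given by a tableau statistic. It is stated in full as Theorem A below.

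### Previous proofs

The proof in [BKW] assigns degrees to basis vectors and then checks the action of each generator. It is a simultaneous induction with four cases, two of which have four subcases each. It relies on rewriting words in the Khovanov–Lauda–Rouquier (KLR) generators, on an analysis of the weak Bruhat graph, and on a degree computation for Garnir tableaux.

The shortest route I know in the literature is due to Hu and Mathas [HM1, §§4–5]. They show that the Murphy element $m_\mu$ is congruent to a homogeneous element modulo more dominant terms. To do this they deform the algebra over a discrete valuation ring, lift the weight idempotents, compute with the seminormal basis over the fraction field, and specialize back.

Later constructions prove more, with more machinery. They use homogeneous Garnir relations [KMR], a long diagrammatic induction [Li], deformed KLR algebras and seminormal forms [HM2, EM], or weighted KLR algebras [Bo].

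### What is new

I follow Hu and Mathas in aiming at the homogeneity of the generator. The new step obtains it from an explicit factorization (Theorem B), proved directly from the Hecke relations. Two short lemmas replace the deformation, the semisimple representation theory, the seminormal basis and the lifting of idempotents. The proof also needs no case analysis of the action of the generators, and it never uses the quadratic or braid relations of the KLR algebra.

The idea is easiest to see for the symmetric group, where $L_n=\sum_{i<n}(i\ n)$. Let $x_\lambda$ be the sum of the row stabilizer of a tableau with entries $1,\dots,n-1$, all in its first $a$ rows. Then

$$
x_\lambda\,(L_n+a)=\sum_{j=1}^a x_\lambda\Big(1+\sum_{i\in\text{row }j}(i\ n)\Big).
$$

The $j$th summand is the row symmetrizer of the tableau with $n$ appended to row $j$. By induction, $\prod_r (L_r+\operatorname{row}(r))$ equals $x_\mu$ plus conjugates of more dominant symmetrizers. On a weight space, each factor of this product is either invertible or equal to the homogeneous generator $y_r$.

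In level one, products of this kind go back to Jucys [Ju] and Murphy [Mu], and I claim no novelty for the factorization there. I know no earlier source for Theorem B in arbitrary level, or for this proof of Theorem A. The two bookkeeping lemmas in §5 are versions of [BKW, Propositions 3.13 and 4.5] and are proved in full. No result of [BKW] or [HM1] is assumed. The only inputs, listed in §2, are the grading on the algebra and the ungraded Specht module theory from which [BKW] also starts.

## 2. Setting and statements

### The algebra

Let $F$ be a field and $\xi\in F^\times$. Define $[k]\in F$ for $k\in\mathbb Z$ by $[0]=0$ and $[k+1]=\xi[k]+1$. Let $e$ be the least positive integer with $[e]=0$, or $e=0$ if there is none, and put $I=\mathbb Z/e\mathbb Z$. Then $\xi^k$ and $[k]$ make sense for $k\in I$, and $k\mapsto[k]$ is injective on $I$. The Cartan matrix is $a_{ij}=2\delta_{i,j}-\delta_{i,j+1}-\delta_{i,j-1}$.

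Fix $k_1,\dots,k_l\in I$. The algebra $H$ is generated by $T_1,\dots,T_{d-1}$, which satisfy the braid relations, and commuting elements $L_1,\dots,L_d$, subject to

$$
(T_r-\xi)(T_r+1)=0,\qquad \xi L_{r+1}=T_rL_rT_r+T_r,
$$

$$
T_rL_s=L_sT_r\quad(s\ne r,r+1),\qquad \prod_{c=1}^l(L_1-[k_c])=0 .
$$

Up to normalization this is the uniform presentation of [HM2]. For $\xi\neq1$, the substitution $X_r=1+(\xi-1)L_r$ identifies $H$ with the algebra $H_d^\Lambda$ of [BKW]. For $\xi=1$ it is the degenerate cyclotomic Hecke algebra.

Let $\mathcal L$ be the subalgebra generated by the $L_r$, and $\mathcal T_n$ the subalgebra generated by $T_1,\dots,T_{n-1}$. Write $s_r=(r\ \,r+1)\in\Sigma_d$, and let $\le$ be the Bruhat order. For an interval $R\subseteq\{1,\dots,d\}$ put $x_R=\sum_{w\in\operatorname{Sym}(R)}T_w$, with $x_\emptyset=1$. We use three standard facts.

- **(F1)** For a polynomial $f$ in $L_1,\dots,L_d$, the element $fT_r-T_r\,{}^{s_r}\!f$ lies in $\mathcal L$. It is zero if ${}^{s_r}\!f=f$.
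- **(F2)** If $w(r+1)=w(r)+1$, then $T_wT_r=T_{w(r)}T_w$, since both equal $T_{ws_r}$.
- **(F3)** If $r,r+1\in R$, then $x_RT_r=\xi x_R$.

For $k\in I$ put

$$
L_r(k)=\xi^{-k}(L_r-[k]).
$$

The defining relations give

$$
\xi L_{r+1}(k)=T_rL_r(k)T_r+T_r,\qquad L_r(k-1)=\xi L_r(k)+1. \tag{1}
$$

### Input 1: the grading on $H$

The following is from [BK]. There are orthogonal idempotents $e(\mathbf i)\in\mathcal L$ for $\mathbf i\in I^d$, almost all zero and with sum $1$, such that each $L_r(i_r)e(\mathbf i)$ is nilpotent. Elements $y_r$ and $\psi_r$ are defined by

$$
y_re(\mathbf i)=\kappa\,L_r(i_r)\,e(\mathbf i),\tag{2}
$$

$$
\psi_re(\mathbf i)=\big(T_r+P_{i_r,i_{r+1}}(y_r,y_{r+1})\big)\,Q_{i_r,i_{r+1}}(y_r,y_{r+1})^{-1}e(\mathbf i).\tag{3}
$$

Here $\kappa=1-\xi$ if $\xi\ne1$, and $\kappa=1$ otherwise. The $P_{i,j}$ and $Q_{i,j}$ are explicit power series depending only on $i,j\in I$, and $Q_{i,j}(0,0)\neq0$.

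One has $\psi_re(\mathbf i)=e(s_r\mathbf i)\psi_r$. The elements $e(\mathbf i),y_r,\psi_r$ generate $H$, and $H$ is graded with

$$
\deg e(\mathbf i)=0,\qquad \deg y_r=2,\qquad \deg\psi_re(\mathbf i)=-a_{i_r,i_{r+1}}.
$$

### Diagrams and tableaux

A *row* is a pair $\rho=(a,c)$ with $a\geq1$ and $1\le c\le l$, meaning row $a$ of component $c$. Components are stacked from top to bottom, and $\sigma<\rho$ means that $\sigma$ is above $\rho$.

A *multicomposition* $\lambda$ of $n$ assigns non-negative lengths to the rows, with total $n$. We identify it with its diagram of nodes $(a,b,c)$, where $b$ is the column. It is a *multipartition* if the lengths weakly decrease within each component. Write $\lambda+\rho$ for the result of lengthening row $\rho$ by one.

For multicompositions of the same size, $\nu\unrhd\lambda$ means that, for every $\rho$, the rows $\le\rho$ contain at least as many nodes of $\nu$ as of $\lambda$.

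Let $\mathfrak t^\lambda$ be the tableau with $1,\dots,n$ entered in order along the rows, from top to bottom. For $n\le d$, let $(a(r),c(r))$ be the row of $\mathfrak t^\lambda$ containing $r$, and put

$$
x_\lambda=\prod_{R\text{ a row of }\mathfrak t^\lambda}x_R,\qquad
u_\lambda=\prod_{r=1}^n\ \prod_{t=c(r)+1}^{l}L_r(k_t),\qquad
m_\lambda=x_\lambda u_\lambda .
$$

Up to a non-zero scalar, $m_\lambda$ is the element of [DJM]. By (F1), $u_\lambda$ commutes with $T_r$ whenever $r$ and $r+1$ lie in the same component of $\mathfrak t^\lambda$.

The *residue* of a node $(a,b,c)$ is $k_c+b-a\in I$. For a removable node $A$ of residue $i$ in a multipartition $\nu$, let $d_A(\nu)$ be the number of addable $i$-nodes strictly below $A$ minus the number of removable $i$-nodes strictly below $A$.

Let $\mu$ be a multipartition of $d$ and $\operatorname{Std}(\mu)$ its set of standard tableaux. For $\mathfrak t\in\operatorname{Std}(\mu)$, let $A_r$ be the node containing $r$, and set

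$$
\mathbf i^{\mathfrak t}=(\operatorname{res}A_1,\dots,\operatorname{res}A_d),\qquad
\deg\mathfrak t=\sum_{r=1}^d d_{A_r}(\{A_1,\dots,A_r\}).
$$

Put $\mathbf i^\mu=\mathbf i^{\mathfrak t^\mu}$, and define $w_{\mathfrak t}\in\Sigma_d$ by $w_{\mathfrak t}\mathfrak t^\mu=\mathfrak t$. As in [BKW], $\mathfrak u\lhd\mathfrak t$ means $w_{\mathfrak u}<w_{\mathfrak t}$.

### Input 2: ungraded Specht modules

Let $K(\mu)$ be the two-sided ideal generated by the $m_\nu$ for multipartitions $\nu\rhd\mu$. This is the cell ideal of [DJM, Proposition 3.22]. The *Specht module* is

$$
S(\mu)=Hz_\mu\subseteq H/K(\mu),\qquad z_\mu=m_\mu+K(\mu).
$$

- **(S1)** The vectors $z_{\mathfrak t}=T_{w_{\mathfrak t}}z_\mu$ for $\mathfrak t\in\operatorname{Std}(\mu)$ form a basis of $S(\mu)$. For every $w\in\Sigma_d$, the vector $T_wz_\mu$ is a linear combination of those $z_{\mathfrak t}$ with $w_{\mathfrak t}\le w$. See [DJM, Lemma 3.15, Proposition 3.18, Theorem 3.26].
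- **(S2)** $L_rz_\mu=[i^\mu_r]\,z_\mu$ for all $r$. See [JM, Proposition 3.7].

For the corresponding theory when $\xi=1$, see [AMR, §6].

### The theorems

For each $\mathfrak t\in\operatorname{Std}(\mu)$ choose a reduced expression $w_{\mathfrak t}=s_{r_1}\cdots s_{r_N}$, and put $v_{\mathfrak t}=\psi_{r_1}\cdots\psi_{r_N}z_\mu$.

**Theorem A** (Brundan–Kleshchev–Wang). *The vectors $v_{\mathfrak t}$ form a basis of $S(\mu)$. Give $v_{\mathfrak t}$ the degree $\deg\mathfrak t$. Then:*

*(i) For any two reduced expressions $w_{\mathfrak t}=s_{r_1}\cdots s_{r_N}=s_{t_1}\cdots s_{t_N}$, the difference*

$$
\psi_{r_1}\cdots\psi_{r_N}z_\mu-\psi_{t_1}\cdots\psi_{t_N}z_\mu
$$

*is a linear combination of the $v_{\mathfrak u}$ with $\mathfrak u\lhd\mathfrak t$, $\mathbf i^{\mathfrak u}=\mathbf i^{\mathfrak t}$ and $\deg\mathfrak u=\deg\mathfrak t$. In particular, the grading does not depend on the choices.*

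*(ii) $S(\mu)$ is a graded $H$-module. Explicitly, $e(\mathbf i)v_{\mathfrak t}=\delta_{\mathbf i,\mathbf i^{\mathfrak t}}v_{\mathfrak t}$, and the vectors $y_rv_{\mathfrak t}$ and $\psi_rv_{\mathfrak t}$ are homogeneous of degrees $\deg\mathfrak t+2$ and $\deg\mathfrak t+\deg\psi_re(\mathbf i^{\mathfrak t})$.*

For a row $\rho=(a,c)$ and a multicomposition $\lambda$ of $n\le d$, define

$$
f_{\rho,r}=L_r(k_c-a)\prod_{t=c+1}^{l}L_r(k_t),\qquad
\Pi_\lambda=\prod_{r=1}^nf_{\rho(r),r},
$$

where $\rho(r)$ is the row of $\mathfrak t^\lambda$ containing $r$.

**Theorem B.** *For every multipartition $\mu$ of $d$, we have $m_\mu\equiv\Pi_\mu \pmod{K(\mu)}$.*

## 3. The factorization

This section uses neither Input 1 nor (S1), (S2).

**Lemma 1.** *Let $1\le p\le q\le d$ and $k\in I$. Put $D=T_{q-1}\cdots T_p$ and $D^*=T_p\cdots T_{q-1}$, both equal to $1$ if $p=q$. Then*

$$
x_{[p,q-1]}\,L_q(k-1)=x_{[p,q]}+\xi^{p-q+1}\,D\,x_{[p+1,q]}\,L_p(k)\,D^*. \tag{4}
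$$

*Proof.* Write $x=x_{[p,q-1]}$. Iterating the first relation in (1) gives

$$
\xi L_q(k)=\xi^{p-q+1}DL_p(k)D^*+\sum_{i=p}^{q-1}\xi^{i-q+1}\,T_{(i\ q)}.
$$

Since $T_{(i\ q)}=(T_i\cdots T_{q-2})(T_{q-1}\cdots T_i)$, fact (F3) gives $\xi^{i-q+1}xT_{(i\ q)}=xT_{q-1}\cdots T_i$. By the second relation in (1),

$$
xL_q(k-1)=x\Big(1+\sum_{i=p}^{q-1}T_{q-1}\cdots T_i\Big)+\xi^{p-q+1}xDL_p(k)D^*.
$$

The first term is $x_{[p,q]}$, split into cosets of $\operatorname{Sym}([p,q-1])$. In the second term, $xD=Dx_{[p+1,q]}$ by (F2). ∎

In words, a one-node row $\{q\}$ either merges with the row above it or moves past that row. We now iterate this.

**Lemma 2.** *Let $1\le n\le d$, and let $\lambda$ be a multicomposition of $n-1$ with no nodes below the row $\rho$. Then*

$$
m_\lambda f_{\rho,n}\in m_{\lambda+\rho}+\sum_{\sigma<\rho}\mathcal T_n\,m_{\lambda+\sigma}\,\mathcal T_n .
$$

*Proof.* Let $\rho=(a,c)$. For $0\le j\le a$, form $\lambda\langle j\rangle$ from $\lambda$ by inserting a new row of length one directly after row $j$ of component $c$. For $j=0$, insert it at the top of that component. Let $q_j$ be the entry of the new row in $\mathfrak t^{\lambda\langle j\rangle}$, and put

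$$
E_j=m_{\lambda\langle j\rangle}\,L_{q_j}(k_c-j).
$$

Since $\lambda$ has no nodes below $\rho$, we have $q_a=n$ and $E_a=m_\lambda f_{\rho,n}$.

Let $j\ge1$, $p=q_{j-1}$ and $q=q_j$. Consider the initial tableaux of $\lambda\langle j\rangle$, $\lambda+(j,c)$ and $\lambda\langle j-1\rangle$. They put the same entries in each component. Their non-empty rows differ only in how the interval $[p,q]$ is cut, respectively as

$$
[p,q-1]\sqcup\{q\},\qquad [p,q],\qquad \{p\}\sqcup[p+1,q].
$$

So the three elements $m$ are $gx_{[p,q-1]}$, $gx_{[p,q]}$ and $gx_{[p+1,q]}$, where $g$ is the common factor $u$ times the symmetrizers of the other rows. The element $g$ commutes with $T_p,\dots,T_{q-1}$. Multiplying (4) on the left by $g$, with $k=k_c-j+1$, gives

$$
E_j=m_{\lambda+(j,c)}+\xi^{p-q+1}D\,E_{j-1}\,D^*,\qquad D,D^*\in\mathcal T_n. \tag{5}
$$

It remains to identify $E_0$. If $c=1$, then $q_0=1$ and $E_0$ contains the factor $\prod_{t=1}^lL_1(k_t)=0$. If $c>1$, move the new row from the top of component $c$ to a row $\sigma$ of component $c-1$ below all its nodes. This leaves $x_{\lambda\langle0\rangle}$ unchanged and multiplies $u_{\lambda\langle0\rangle}$ by $L_{q_0}(k_c)$. So $E_0=m_{\lambda+\sigma}$, with $\sigma<\rho$.

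The lemma follows by applying (5) for $j=a,\dots,1$. ∎

**Proof of Theorem B.** We show by induction on $n\le d$ that every multicomposition $\lambda$ of $n$ satisfies

$$
\Pi_\lambda\in m_\lambda+\sum_{\nu\rhd\lambda}\mathcal T_n\,m_\nu\,\mathcal T_n, \tag{6}
$$

where $\nu$ runs over multicompositions of $n$. For $n=0$ we have $\Pi_\lambda=m_\lambda=1$.

Write a multicomposition of $n>0$ as $\lambda+\rho$, where $\rho$ is its lowest non-empty row. Then $\Pi_{\lambda+\rho}=\Pi_\lambda f_{\rho,n}$, and $f_{\rho,n}$ commutes with $\mathcal T_{n-1}$. Multiply (6) for $\lambda$ by $f_{\rho,n}$. No $\nu\unrhd\lambda$ has nodes below $\rho$, so Lemma 2 applies to every product $m_\nu f_{\rho,n}$ that occurs.

The result is $m_{\lambda+\rho}$ plus terms in $\mathcal T_nm_{\nu+\sigma}\mathcal T_n$, where $\nu\unrhd\lambda$, $\sigma\le\rho$ and $(\nu,\sigma)\ne(\lambda,\rho)$. Each such pair has $\nu+\sigma\rhd\lambda+\rho$. This proves (6).

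Finally, let $\nu\rhd\mu$ be a multicomposition of $d$. Sorting the rows of each component gives a multipartition $\nu^+\unrhd\nu\rhd\mu$. Let $w$ carry each row of $\mathfrak t^\nu$, in order, to the corresponding row of $\mathfrak t^{\nu^+}$. By (F1) and (F2), $T_wm_\nu T_w^{-1}=m_{\nu^+}$. Hence $m_\nu\in K(\mu)$, and (6) gives the theorem. ∎

## 4. The generator is homogeneous

The next statement is known from [HM1]. Here it follows quickly from Theorem B.

**Proposition 3.** *The ideal $K(\mu)$ is homogeneous, and $z_\mu$ is a homogeneous element of $H/K(\mu)$.*

*Proof.* Put $\mathbf i=\mathbf i^\mu$. Write $\Pi_\mu=UY$, where $Y$ is the product of the factors $L_r(k)$ with $k=i_r$ in $I$, and $U$ is the product of the others. By (2), the element $h_\mu=Ye(\mathbf i)$ is a scalar times a monomial in the $y_r$ times $e(\mathbf i)$. So it is homogeneous.

In the commutative algebra $\mathcal Le(\mathbf i)$, each factor of $U$ is a non-zero scalar plus a nilpotent element. So there is $V\in\mathcal L$ with $VU=e(\mathbf i)$, and then $h_\mu=V\Pi_\mu$.

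By (S2), $\mathcal L$ acts on $z_\mu$ through a character $\chi$ with $\chi(e(\mathbf i))=1$. Thus $\chi(V)\ne0$, and Theorem B gives

$$
h_\mu+K(\mu)=Vz_\mu=\chi(V)\,z_\mu. \tag{7}
$$

Applying (7) to every multipartition $\nu\rhd\mu$, we obtain

$$
K(\mu)=\sum_{\nu\rhd\mu}\big(Hm_\nu H+K(\nu)\big)=\sum_{\nu\rhd\mu}\big(Hh_\nu H+K(\nu)\big).
$$

By downward induction on dominance, $K(\mu)$ is homogeneous. Then $z_\mu$ is homogeneous by (7). ∎

Hence $S(\mu)=Hz_\mu$ is a graded submodule of $H/K(\mu)$. **Shift its grading so that $z_\mu$ has degree $\deg\mathfrak t^\mu$.** This makes $S(\mu)$ a graded $H$-module without any choice of reduced expressions. It remains to see that the $v_{\mathfrak t}$ have the stated degrees and form a basis.

## 5. Degrees and triangularity

**Lemma 4.** *Let $\mathfrak t\in\operatorname{Std}(\mu)$, and let $w_{\mathfrak t}=s_{r_1}\cdots s_{r_N}$ be any reduced expression. Then $\psi_{r_1}\cdots\psi_{r_N}z_\mu$ lies in $e(\mathbf i^{\mathfrak t})S(\mu)$ and is homogeneous of degree $\deg\mathfrak t$.*

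*Proof.* The weight is given by (S2) and $\psi_re(\mathbf i)=e(s_r\mathbf i)\psi_r$. For the degree we use induction on $N$, the case $N=0$ being our normalization.

Let $r=r_1$, and let $A$ and $B$ be the nodes of $\mathfrak t$ containing $r+1$ and $r$. Since $s_rw_{\mathfrak t}<w_{\mathfrak t}$, the entry $r+1$ precedes $r$ when $\mathfrak t$ is read along its rows. As $\mathfrak t$ is standard, $A$ lies in a higher row than $B$ and is not adjacent to it. So $s_r\mathfrak t$ is standard, and both $A$ and $B$ are removable from the shape $\nu$ occupied by $1,\dots,r+1$.

Let $i=\operatorname{res}A$ and $j=\operatorname{res}B$. We must show that $\deg\mathfrak t-\deg s_r\mathfrak t=-a_{ij}$. Removing a node affects the addability or removability only of that node and its four neighbours. In particular $d_B(\nu\setminus A)=d_B(\nu)$, and therefore

$$
\deg\mathfrak t-\deg s_r\mathfrak t=d_A(\nu)-d_A(\nu\setminus B).
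$$

Removing $B$ from $\nu$ has exactly three effects.

- The $j$-node $B$ changes from removable to addable.
- Either its right neighbour stops being addable, or its upper neighbour becomes removable, but not both. These nodes have residue $j+1$.
- Either its lower neighbour stops being addable, or its left neighbour becomes removable, but not both. These nodes have residue $j-1$.

All these changes occur strictly below $A$. This is clear except for the upper neighbour. If that node becomes removable, then it ends its row and was not removable in $\nu$, so its row does not contain $A$. Hence

$$
d_A(\nu\setminus B)-d_A(\nu)=2\delta_{i,j}-\delta_{i,j+1}-\delta_{i,j-1}=a_{ij},
$$

as required. ∎

For $w\in\Sigma_d$, let $M_{\le w}$ and $M_{<w}$ be the spans of the vectors $T_\pi z_\mu$ with $\pi\le w$ and $\pi<w$, respectively.

**Lemma 5.** *Put $\mathbf i=\mathbf i^\mu$. For any reduced expression $w=s_{r_1}\cdots s_{r_N}$,*

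$$
\psi_{r_1}\cdots\psi_{r_N}z_\mu\in\gamma_w\,T_wz_\mu+M_{<w},\qquad
\gamma_w=\prod_{a<b,\ w(a)>w(b)}Q_{i_a,i_b}(0,0)^{-1}.
$$

*In particular, $\gamma_w$ is non-zero and independent of the reduced expression.*

*Proof.* By (F1) and induction on length, $\mathcal LT_w\subseteq\sum_{\pi\le w}T_\pi\mathcal L$. So by (S2), both $M_{\le w}$ and $M_{<w}$ are $\mathcal L$-modules. Their quotient has dimension at most one, so the nilpotent elements $y_r$ act on it as zero.

We use induction on $N$, the case $N=0$ being trivial. Put $r=r_1$, $w'=s_rw$ and $v=\psi_{r_2}\cdots\psi_{r_N}z_\mu$. The inversions of $w$ are those of $w'$ together with $(a,b)=(w'^{-1}(r),w'^{-1}(r+1))$.

The vector $v\in M_{\le w'}$ has weight $w'\mathbf i$, whose entries in positions $r$ and $r+1$ are $i_a$ and $i_b$. By (3), the first paragraph and the induction hypothesis,

$$
\psi_rv\in Q_{i_a,i_b}(0,0)^{-1}\gamma_{w'}\,T_rT_{w'}z_\mu+T_rM_{<w'}+M_{\le w'}.
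$$

The first term is $\gamma_wT_wz_\mu$. The other two lie in $M_{<w}$, by the subword description of the Bruhat order. ∎

**Proof of Theorem A.** By (S1), $M_{<w_{\mathfrak t}}$ is spanned by the $z_{\mathfrak u}$ with $\mathfrak u\lhd\mathfrak t$. So by Lemma 5, the matrix expressing the $v_{\mathfrak t}$ in the basis $\{z_{\mathfrak t}\}$ is triangular with non-zero diagonal. Therefore the $v_{\mathfrak t}$ form a basis, and $M_{<w_{\mathfrak t}}$ is also spanned by the $v_{\mathfrak u}$ with $\mathfrak u\lhd\mathfrak t$.

By Lemma 4, $v_{\mathfrak t}$ has weight $\mathbf i^{\mathfrak t}$ and degree $\deg\mathfrak t$ in the module grading of §4. So the grading in the theorem is that module grading, whatever reduced expressions were chosen. This proves (ii) and the last sentence of (i).

By Lemma 5, the difference in (i) lies in $M_{<w_{\mathfrak t}}$, so it is a combination of the $v_{\mathfrak u}$ with $\mathfrak u\lhd\mathfrak t$. By Lemma 4 it has weight $\mathbf i^{\mathfrak t}$ and degree $\deg\mathfrak t$, so only basis vectors of that weight and degree occur. This proves (i). ∎
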